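\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}

\begin{document}

\begin{center}
{\Large\bf First fundamental theorems for the exceptional groups\\ in positive characteristic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the tensor invariants of the smallest representations of $F_4$, $E_6$, $E_7$ and $E_8$ in every good characteristic, and their polynomial invariants except for $E_8$ in characteristic $7$. We also show that traces and norms generate the $G_2$-invariants of several octonions over any commutative ring.
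\end{abstract}

\section{Introduction}

The first fundamental theorem of invariant theory for the classical groups was carried over to positive characteristic by De Concini and Procesi \cite{DP}, and good filtrations later gave the invariants of several matrices \cite{Do}. For the exceptional groups in characteristic zero, all invariants are obtained by contracting the tensors which define the group \cite{Sw,Il,Sr,GSZ}. These arguments depend on complete reducibility. In positive characteristic, the only exceptional group treated so far is, to our knowledge, $G_2$ in odd characteristic \cite{ZS}. We treat the four other groups in good characteristic, and we complete the case of $G_2$.

Let $G$ be a split simply connected group over a field $k$ of characteristic $p$, and let $V$ be the representation in the following table.
\begin{center}
\begin{tabular}{c|c|l}
$G$ & $\dim V$ & structure tensors\\ \hline
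$F_4$ & $26$ & the invariant symmetric bilinear and trilinear forms\\
$E_6$ & $27$ & the invariant symmetric trilinear forms on $V$ and on $V^*$\\
$E_7$ & $56$ & the invariant symplectic form and symmetric $4$-linear form\\
$E_8$ & $248$ & the Killing form and the Lie bracket
\end{tabular}
\end{center}
A \emph{word} is a tensor product of copies of $V$ and $V^*$. When there is a bilinear structure tensor, we use it to identify $V^*$ with $V$. A \emph{diagram} is a map between words built by linear combination, composition and tensor product from the structure tensors, the permutations of factors, evaluation and coevaluation. Recall that $p$ is \emph{good} if $p\ne2,3$, and moreover $p\neq5$ in type $E_8$. Invariants are always taken for the group scheme.

\begin{theorem}\label{tensor}
Let $G$ be of type $F_4$, $E_6$, $E_7$ or $E_8$, and let $p$ be good. Every $G$-linear map between words is a diagram.
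\end{theorem}

In particular, this describes the commutant of $G$ in $V^{\otimes d}$ for all $d$. Reduction from characteristic zero gives the statement for one $d$ at a time, outside an unspecified finite set of primes depending on $d$.

Since polarisation fails in degrees at least $p$, polynomial invariants need a further argument. There turns out to be exactly one exception.

\begin{theorem}\label{poly}
Keep the hypotheses of Theorem \ref{tensor}, and suppose that $(G,p)\ne(E_8,7)$. For all $m$ and $m'$, the algebra $k[V^m\oplus V^{*m'}]^G$ is spanned by the functions obtained by inserting the variables, with repetitions allowed, into diagrams with values in $k$. For $(G,p)=(E_8,7)$ this is false, already for one variable.
\end{theorem}

We do not treat the bad primes of these four groups. For $G_2$, no restriction is needed. Let $\Oc$ be the split octonion algebra, with trace $\tr$ and norm $\nr$.

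\begin{theorem}\label{oct}
Over every commutative ring $K$, the algebra $K[\Oc^m]^{G_2}$ is generated by
\[
\nr(x_i)\qquad\text{and}\qquad \tr\big((\cdots(x_{i_1}x_{i_2})\cdots)x_{i_r}\big),\quad 1\le i_1<\dots<i_r\le m .
\]
This generating set is minimal if $K$ is $\Z$ or a field of characteristic $2$.
\end{theorem}

Generators were found by Schwarz \cite{Sw} in characteristic zero and by Zubkov and Shestakov \cite{ZS} in odd characteristic. In characteristic $2$, Lopatin and Zubkov \cite{LZ} studied the subalgebra generated by traces and norms and proved that it is separating. They left open the problem of generating all invariants.

Theorems \ref{tensor} and \ref{poly} are proved in Section 2, and Theorem \ref{oct} in Section 3. We remove tensor factors one at a time, as in the light ladders of Elias \cite{El} (see \cite{Ku,Bo} for rank two), and we pass to polynomials by good filtrations, as in \cite{Do}. The main point is to construct one diagram for each edge of the weight lattice without dividing by a good prime. This construction is postponed to Section 4.

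\section{Computation of the invariants in types $F_4$, $E_6$, $E_7$ and $E_8$}

We may assume that $k$ is algebraically closed. Let $T$ be a maximal torus, $W$ the Weyl group and $U$ the unipotent subgroup of the positive roots. The simple roots $\alpha_i$, the fundamental weights $\om_i$ and the Chevalley generators $\se_i,\sff_i$ are numbered as in Bourbaki. Long roots have squared length $2$. For a weight $\lambda=\sum\lambda_i\om_i$ we put $\lambda^\pm=\sum\max(\pm\lambda_i,0)\,\om_i$, so that $\lambda=\lambda^+-\lambda^-$. Weight spaces are written $M[\lambda]$, and a \emph{primitive vector} is a weight vector fixed by $U$.

Primitive vectors of weight $\lambda$ in $M$ correspond to maps from the Weyl module $\Delta(\lambda)$ to $M$. If $M$ has a good filtration, the dimension of their space is the multiplicity of the dual Weyl module $\nabla(\lambda)$ in the filtration, and $\mathrm{Ext}^1_G(\Delta(\lambda),M)=0$ \cite[II.2.13, II.4.16]{Ja}. A tensor product of modules with good filtrations has a good filtration \cite{Ma}.

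If $n$ is the rank of $G$, then $V$ is a simple Weyl module of highest weight $\varpi=\om_n$. Thus all words have good filtrations. The nonzero weights of $V$ form the orbit $\Sigma=W\varpi$. In types $E_6$ and $E_7$, the module $V$ is minuscule. In types $F_4$ and $E_8$, the set $\Sigma$ consists of the short roots (all roots for $E_8$), and $\dim V[0]$ is the number of short simple roots. For $x\in\Sigma\cup-\Sigma$, let $V_x$ be the one among $V$ and $V^*$ which has the weight $x$, and let $v_x$ span $V_x[x]$.

We deal first with tensors, and then with polynomials. The following lemma is valid for any module $V$ and any choice of invariant structure tensors. For $M=V$ or $V^*$, put
\[
M(\lambda,\mu)=M[\mu]\ \text{ if }\mu\ne0,\qquad
M(\lambda,0)=\{v\in M[0]:\ \sff_iv=0\text{ whenever }\lambda_i=0\}.
\]

\begin{lemma}\label{criterion}
For each dominant $\lambda$, let $t_\lambda$ be a primitive vector of weight $\lambda$ in a word $Y_\lambda$, with $Y_0=k$ and $t_0=1$. Suppose that, whenever $\lambda$ and $\lambda-\mu$ are dominant, $M\in\{V,V^*\}$ and $v\in M(\lambda,\mu)$, there is a diagram $\varphi$ such that
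\begin{equation}\label{step}
\varphi(t_\lambda)\in t_{\lambda-\mu}\otimes v+\sum_{\mu'>\mu}Y_{\lambda-\mu}\otimes M[\mu'].
\end{equation}
Then every $G$-linear map between words is a diagram.
\end{lemma}

\begin{proof}
We show, by induction on the length of a word, that each of its primitive vectors of weight $\lambda$ is the image of $t_\lambda$ under a diagram. The case $\lambda=0$ then gives the lemma by duality. The empty word is clear.

Refine the order on weights to a total order. Let $z\in Y\otimes M$ be primitive of weight $\lambda$, write $z=\sum z_\mu$ with $z_\mu\in Y\otimes M[\mu]$, and take the least $\mu$ with $z_\mu\ne0$. Since $U$ raises weights, $z_\mu$ lies in $Y^U[\lambda-\mu]\otimes M[\mu]$. In particular $\lambda-\mu$ is dominant. If $\mu=0$ and $\lambda_i=0$, then $\sff_iz=0$, and the component of this equation in $Y\otimes M[-\alpha_i]$ reads $(1\otimes\sff_i)z_0=0$. Hence in all cases
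\begin{equation}\label{lead}
z_\mu\in Y^U[\lambda-\mu]\otimes M(\lambda,\mu).
\end{equation}
By induction, $z_\mu=\sum_j\psi_j(t_{\lambda-\mu})\otimes w_j$ with diagrams $\psi_j$ and vectors $w_j\in M(\lambda,\mu)$. Choose $\varphi_j$ satisfying \eqref{step} for $w_j$. Subtracting $\sum_j(\psi_j\otimes1)\varphi_j(t_\lambda)$ from $z$ increases the least weight $\mu$. After finitely many such operations we reach zero.
\end{proof}

The restriction of a diagram to a map between submodules of words will also be called a diagram. For $M=V$ or $V^*$, diagrams $X\otimes M^*\to X'$ correspond to diagrams $X\to X'\otimes M$. We call this correspondence \emph{bending}.

A \emph{model} of a dominant weight $\lambda$ is a submodule $X$ of a word such that $\dim X[\lambda]=1$ and all weights of $X$ are at most $\lambda$. It need not be a direct summand. Suppose that a model $X_i$ of each $\om_i$ has been chosen. For any weight $\nu$, with dominant conjugate $\lambda$, we put $X_\nu=\bigotimes_iX_i^{\otimes\lambda_i}$. This is a model of $\lambda$, so its weights have length at most $|\nu|$ and $X_\nu[\nu]$ is a line. Let $t_\nu$ span this line.

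\begin{definition}
An \emph{edge} $\nu\to\nu'$ is an ordered pair of weights whose difference $x=\nu'-\nu$ lies in $\Sigma\cup-\Sigma$. It is \emph{realised} if some diagram $X_\nu\otimes V_x\to X_{\nu'}$ is nonzero on $t_\nu\otimes v_x$.
\end{definition}

The following proposition is proved in Section 4.

\begin{proposition}\label{edges}
If $p$ is good, the models $X_i$ can be chosen so that every edge is realised. If moreover $G=E_8$ and $p\ne7$, the chosen models satisfy $(t_{-\om_i},t_{\om_i})\ne0$ for all $i$, for the bilinear forms induced by the Killing form.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{tensor}]
We verify \eqref{step}. For $\mu\ne0$, bend a diagram realising $\lambda\to\lambda-\mu$. The resulting map $X_\lambda\to X_{\lambda-\mu}\otimes M$ satisfies \eqref{step} after rescaling, because the weights of $X_{\lambda-\mu}$ are at most $\lambda-\mu$.

The case $\mu=0$ occurs for $F_4$ and $E_8$. Let $\alpha_i$ be short. Bending the edge $\om_i\to\om_i-\alpha_i$ gives $\varphi_i\colon X_i\to X_i\otimes V$ such that $\varphi_i(t_{\om_i})$ has a nonzero component along $t_{\om_i-\alpha_i}\otimes v_{\alpha_i}$. Let $t_{\om_i}\otimes h_i$ be its component in $X_i\otimes V[0]$. The operator $\se_i$ kills $\varphi_i(t_{\om_i})$ but not $t_{\om_i-\alpha_i}$, so $h_i\ne0$. By \eqref{lead}, $\sff_jh_i=0$ for $j\ne i$. We have $\sff_ih_i\ne0$, for otherwise $h_i$ would be $G$-invariant (the higher divided powers kill it for weight reasons).

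Consequently the $h_i$ form a basis of $V[0]$, and those with $\lambda_i>0$ span $V(\lambda,0)$. For such an $i$, the tensor product of $\varphi_i$ with the identity of $X_{\lambda-\om_i}$ gives \eqref{step} for $v=h_i$.
\end{proof}

We turn to polynomials. Call a surjection of $G$-modules \emph{good} if its source, target and kernel have good filtrations. Good surjections are surjective on primitive vectors, and they are stable under tensor products. We use the following standard test.

\begin{lemma}\label{good}
Let $\varphi\colon M\to N$ be $G$-linear, where $M$ has a good filtration. Suppose either that $\varphi(M^U)=N^U$, or that $N$ is finite dimensional and
\[
\sum_\lambda\dim\varphi(M^U[\lambda])\cdot\dim\nabla(\lambda)\ge\dim N.
\]
Then $\varphi$ is a good surjection.
\end{lemma}

\begin{proof}
For the filtration by height of weights, there is a natural embedding $\gr N\subseteq\bigoplus_\lambda\nabla(\lambda)\otimes N^U[\lambda]$, which is an equality exactly when $N$ has a good filtration \cite{Gr}. The image of $\gr\varphi$ is therefore $\bigoplus\nabla(\lambda)\otimes\varphi(M^U[\lambda])$. Under either hypothesis this is all of $\gr N$. Hence $\varphi$ is onto, and both $\gr N$ and $\gr\ker\varphi=\ker\gr\varphi$ are sums of modules $\nabla(\lambda)$.
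\end{proof}

\begin{proposition}\label{sym}
If $p$ is good and $(G,p)\ne(E_8,7)$, the product $M^{\otimes d}\to S^dM$ is a good surjection for $M=V,V^*$ and all $d$.
\end{proposition}

\begin{proof}
\emph{Types $E_6$ and $E_7$.} By symmetry we take $M=V$. In characteristic zero, $S(V)^U$ is a polynomial ring on generators of the following degrees and weights \cite{Br}:
\[
E_6:\ (1,\om_6),\,(2,\om_1),\,(3,0);\qquad
E_7:\ (1,\om_7),\,(2,\om_1),\,(3,\om_7),\,(4,\om_6),\,(4,0).
\]
For $j\le4$, the module $S^jV$ is a direct summand of $V^{\otimes j}$ over $k$. So there are nonzero primitive vectors $a_1,a_2,\dots$ of these degrees and weights in $S(V)$, and all monomials in them lift to primitive tensors. By Lemma \ref{good} it suffices to show that the monomials are linearly independent.

For $E_6$ they are distinguished by degree and weight. For $E_7$, two monomials with the same degree and weight differ by a power of $a_3^2/(a_1^2a_5)$. If this fraction were constant, $a_5$ would be the square of a quadratic invariant, and there is none. So the fraction is transcendental over $k$, as required.

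\emph{Type $F_4$.} Restriction from $E_6$ to $F_4$ preserves good filtrations \cite{vdK}, and $V$ is a direct summand of the restriction of the $27$-dimensional module.

\emph{Type $E_8$.} Here $V=\g$. By Lemma \ref{good}, it suffices to write each $U$-invariant homogeneous polynomial $a$ of degree $d$ on $\g$ as $a(X)=\tau(X^{\otimes d})$, with $\tau$ linear and $U$-invariant. Consider the map of $G\times G$-modules
\[
\bigoplus_m\g^{\otimes m}\otimes\g^{\otimes m}\longrightarrow k[G],\qquad \xi\otimes\eta\longmapsto\big(g\mapsto(\xi,g\eta)\big).
\]
The invariants of $U^-\times U$ in $k[G]$ consist of one line for each dominant weight $\lambda$. By Proposition \ref{edges}, this line is spanned by the image of $t_{-\lambda}\otimes t_\lambda$. The map is thus a good surjection for $G\times G$, and hence for the diagonal subgroup. It follows that every function on $G$ which is invariant under conjugation by $U$ has the form
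\begin{equation}\label{group}
g\longmapsto\sum_m\tau_m\big((\Ad g)^{\otimes m}\big),
\end{equation}
with $U$-invariant linear forms $\tau_m$ on $\End(\g)^{\otimes m}$.

We pass to $\g$ by an equivariant substitute for the logarithm, as in \cite{BR}. Let $b_j,b^j$ be dual bases of $\g$ for the Killing form, so that $\sum\ad b_j\ad b^j=1$. Invariance of $\sum b_j\otimes b^j$ and the Jacobi identity give Whitehead's formula, for $Z\in\End(\g)$ and $y\in\g$:
\[
\sum_j\big[b_j,\,[b^j,Zy]+[Zb^j,y]-Z[b^j,y]\big]=Zy+\Big[\sum_j[b_j,Zb^j],\,y\Big].
\]
Take $Z=\Ad g-1$ and put $\ell(g)=-\sum_j[b_j,Zb^j]$. As $\Ad g$ preserves the bracket, the left side equals $-\sum_j[b_j,[Zb^j,Zy]]$. Therefore
\[
Z=\ad\ell(g)+Q(Z\otimes Z)
\]
for a $G$-linear map $Q$. In particular, the equivariant morphism $\ell\colon G\to\g$ has the identity as its differential at $1$. Let $\mathfrak m$ be the ideal of $1$ in $k[G]$. Substituting the last equation into itself, we find $G$-linear maps $\varphi_j\colon\g^{\otimes j}\to\End(\g)$ with
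\[
\Ad g\equiv1+\sum_{j=1}^d\varphi_j\big(\ell(g)^{\otimes j}\big)\pmod{\mathfrak m^{d+1}}.
\]
Write $a\circ\ell$ in the form \eqref{group}. Since $\ell$ is \'etale at $1$, the polynomial $a(X)$ is the part of degree $d$ of $\sum_m\tau_m\big((1+\sum_j\varphi_j(X^{\otimes j}))^{\otimes m}\big)$. Expanding this expression gives $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
Each multihomogeneous component of $k[V^m\oplus V^{*m'}]$ is a tensor product of symmetric powers. By Proposition \ref{sym}, its invariants lift to invariant tensors, and Theorem \ref{tensor} applies.

Now let $(G,p)=(E_8,7)$. A Levi subgroup of type $A_7$ gives $SL_7$-equivariant embeddings $\mathfrak{gl}_7\subset\mathfrak{sl}_8\subset\g$. The image $H$ of the identity matrix is a nonzero semisimple element. Its orbit is closed, so some homogeneous invariant of positive degree is nonzero at $H$. On the other hand, an invariant multilinear form of positive degree on $\g$ restricts on $\mathfrak{gl}_7$ to a combination of products of traces \cite{DP}. It vanishes at $(H,\dots,H)$, because $7=0$ in $k$.
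\end{proof}

\section{Computation of the invariants of several octonions}

We first work over an algebraically closed field of any characteristic, with $G=G_2$ and $V=\Oc$. The structure tensors are $\tr(x)$, $\tr(xy)$ and $\tr((xy)z)$. The form $\tr(xy)$ is symmetric, associative and nondegenerate. In particular, the product and the unit are diagrams.

The algebra $\Oc$ has a basis $e,e',u_i,w_i$ ($i\in\Z/3$), with $1=e+e'$. The trace is $1$ on $e$ and $e'$, and $0$ on the other basis vectors. The nonzero products are
\begin{gather*}
e^2=u_iw_i=e,\qquad e'^2=w_iu_i=e',\qquad eu_i=u_ie'=u_i,\qquad e'w_i=w_ie=w_i,\\
u_iu_{i+1}=-u_{i+1}u_i=w_{i+2},\qquad w_{i+1}w_i=-w_iw_{i+1}=u_{i+2}.
\end{gather*}
In decreasing order, the weights are
\[
\begin{array}{c|c|c|c|c|c|c}
u_1&w_3&w_2&e,\ e'&u_2&u_3&w_1\\ \hline
\om_1&\om_2-\om_1&2\om_1-\om_2&0&\om_2-2\om_1&\om_1-\om_2&-\om_1
\end{array}
\]
The derivation $\sff_1$ sends $u_1$ to a nonzero multiple of $w_3$. Since $eu_1=u_1$ and $ew_3=0$, it cannot kill $e$. Hence $\Oc(\lambda,0)=k\cdot1$ when $\lambda_1=0$.

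\begin{lemma}\label{octdiag}
Every $G_2$-linear map between tensor powers of $\Oc$ is a diagram.
\end{lemma}

\begin{proof}
We apply Lemma \ref{criterion} to $t_\lambda=a^{\otimes\lambda_1}\otimes b^{\otimes\lambda_2}$, where $a=u_1$ and $b=u_1\otimes w_3-w_3\otimes u_1$. The coevaluation is $c=e\otimes e+e'\otimes e'+\sum(u_i\otimes w_i+w_i\otimes u_i)$. Let $L_x$ be left multiplication by $x$, and let $\delta$ be the diagram $x\mapsto(L_x\otimes1)c$. Then
\begin{align*}
\delta(u_1)&=u_1\otimes e'+w_3\otimes w_2-w_2\otimes w_3+e\otimes u_1,\\
\delta(w_3)&=u_1\otimes u_2+w_3\otimes e+e'\otimes w_3-u_2\otimes u_1.
\end{align*}
Let $P$ exchange the first two factors, and put $\sigma(x\otimes y\otimes z)=x\otimes y\otimes z-y\otimes x\otimes z+y\otimes z\otimes x$. Writing dots for terms whose last factor has a higher weight, we have
\[
\begin{aligned}
a&=u_1, & \delta(a)&=a\otimes e'+\cdots,\\
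b&=a\otimes w_3+\cdots, & (1\otimes\delta)(b)&=a\otimes a\otimes u_2+\cdots,\\
\sigma(a\otimes\delta(a))&=b\otimes w_2+\cdots,\qquad & (1-P)(a\otimes c)&=b\otimes u_3+\cdots,\\
& & c&=a\otimes w_1+\cdots.
\end{aligned}
\]
For each nonzero weight $\mu$, this is \eqref{step} with $\lambda=\mu^+$. The formula for $\delta(a)$ is \eqref{step} with $\lambda=\om_1$ and $v=e'$, and the unit gives it with $\lambda=0$ and $v=1$. All other cases follow by tensoring with identity maps.
\end{proof}

\begin{lemma}\label{loops}
Every diagram $\Oc^{\otimes d}\to k$ is a linear combination of products of traces of nonassociative monomials.
\end{lemma}

\begin{proof}
It suffices to show that the multilinear forms of this kind are stable under the contraction of two variables $x,y$. By symmetry and associativity of $\tr(xy)$, a trace containing $y$ can be written $\tr(my)$, where $m$ is a monomial or $1$. If $x$ and $y$ lie in different traces $\tr(mx)$ and $\tr(m'y)$, contraction gives $\tr(mm')$. If they lie in the same trace, contraction gives the trace of an operator $A$ on $\Oc$, which is a product of left and right multiplications $L_m,R_m$ by monomials.

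We allow polynomials in traces as coefficients. The span $I$ of the operators $x\mapsto\tr(xm)m'$ is stable under composition on both sides with multiplications, and such an operator has trace $\tr(m'm)$. The linearised quadratic and alternative laws are
\begin{align}
xy+yx&=\tr(x)y+\tr(y)x+\tr(xy)-\tr(x)\tr(y),\label{quad}\\
(xy)z+(xz)y&=x(yz+zy).\label{alt}
\end{align}
Modulo $I$, they give $R_m\equiv\tr(m)-L_m$ and then $L_{m'}L_m\equiv L_{mm'}$. So $A$ is congruent to a combination of operators $L_m$, and $L_m$ has trace $4\tr(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oct}]
The primitive vectors of $\Oc\simeq\Oc^*$ are spanned by $1$ and $u_1$. Thus $\gr\Oc\subseteq k\oplus\nabla(\om_1)$, with equality by dimension, and $\Oc$ has a good filtration. Consider the multiplication map
\[
\bigoplus_s\nr^s\cdot(\Oc^*)^{\otimes(d-2s)}\longrightarrow S^d(\Oc^*).
\]
Let $\xi$ be a primitive linear form of weight $\om_1$. The polynomials $\xi^j\tr^l\nr^s$ with $j+l+2s=d$ are linearly independent, and they lift to primitive vectors of the source. In characteristic zero, $\nabla(j\om_1)$ is the space of harmonic polynomials of degree $j$ in seven variables, so $\sum_{j+l+2s=d}\dim\nabla(j\om_1)=\dim S^d(\Oc^*)$. By Lemma \ref{good}, the map is a good surjection. Taking tensor products and applying Lemmas \ref{octdiag} and \ref{loops}, we see that $k[\Oc^m]^G$ is generated by the $\nr(x_i)$ and the traces of monomials.

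Consider such a trace of degree at least $3$, modulo products of invariants of positive degree. By \eqref{quad} and \eqref{alt}, reordering or rebracketing its letters changes it at most by a sign. If a letter is repeated, the identity $x^2=\tr(x)x-\nr(x)$ then shows that it is decomposable. The same identity deals with $\tr(x^2)$. This proves generation over every field.

Let $S\subseteq R=\Z[\Oc^m]^G$ be the subring generated by the listed elements. For every prime $p$, the map $R/pR\to\mathbb F_p[\Oc^m]^G$ is injective, and $S$ maps onto its target. Hence $S+pR=R$ for all $p$, and $S=R$ degree by degree. The same surjectivity shows that $H^1(G,\Z[\Oc^m])$ is torsion free. The universal coefficient theorem \cite[I.4.18]{Ja} now gives $K[\Oc^m]^G=R\otimes K$.

The generators have distinct multidegrees, and $\nr(x_i)$ is not a multiple of $\tr(x_i)^2$. Evaluate the part of $R$ which is multilinear in $x_{i_1},\dots,x_{i_r}$ at $(1,\dots,1)$. All values are even, decomposable elements give multiples of $4$, and the generator gives $2$. So this generator is nonzero in $(R_+/R_+^2)\otimes\mathbb F_2$, which proves minimality.
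\end{proof}

\section{Realisation of the edges of the weight lattice}

We return to the setting of Section 2, with $p$ good. In types $F_4$, $E_6$ and $E_8$, the trilinear structure tensors are nonzero on any three weight vectors whose weights are nonzero and have sum zero. This is read off from the norm of the split Albert algebra and from the Chevalley basis.

For a set $J$ of nodes, let $W_J$ be the subgroup of $W$ generated by the reflections $s_i$ with $i\in J$. Let $N_J\subset G$ be generated by their standard representatives. We use two elementary facts.

\medskip\noindent\emph{Faces.} Let $\nu\ne0$ be dominant and $J=\{i:\nu_i=0\}$. The weights $z$ of $V$ satisfy $(z,\nu)\le(\varpi,\nu)$, with equality exactly on $W_J\varpi$.

\medskip\noindent\emph{Symmetry.} Let $\nu$ be any weight with $\nu_i=0$ for $i\in J$. Then $N_J$ fixes $t_\nu$, because $\nu+r\alpha_i$ is longer than $\nu$ for $r\ne0$ and $i\in J$. The same holds for the vectors $v_x$. Now split an $N_J$-fixed tensor of weight $\nu$ according to the weights of its factors. Then components in one $W_J$-orbit have the same image under any $G$-linear map to $X_\nu$, since they are permuted by $N_J$, which acts trivially on $X_\nu[\nu]$.

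\begin{lemma}\label{four}
Every $G$-endomorphism of $V\otimes V$ is a diagram.
\end{lemma}

\begin{proof}
As in characteristic zero, these endomorphisms form a space of dimension $5,3,4,5$ for $F_4,E_6,E_7,E_8$ respectively. We exhibit enough independent diagrams. Let $P$ be the flip and $\alpha=\alpha_n$.

For $E_7$, the three products of two symplectic forms are independent and are killed by symmetrisation, while the $4$-linear structure tensor is not. For $E_6$, the nonzero composite $V\otimes V\to V^*\to V\otimes V$ kills $v_\varpi\otimes v_{\varpi-\alpha}$, on which $1$ and $P$ are independent.

For $F_4$ and $E_8$, let $m\colon V\otimes V\to V$ and $m^*\colon V\to V\otimes V$ be given by the trilinear form. Take $1$, $P$, $H=(m\otimes1)(1\otimes m^*)$, $m^*m$, and the composite $V\otimes V\to k\to V\otimes V$. Put $y=\om_1-\varpi\in\Sigma$. The last two maps are independent and kill $v_\varpi\otimes v_y$. The first three are independent on this vector, since its image under $H$ has a nonzero component along $v_{\varpi-\alpha}\otimes v_{y+\alpha}$.
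\end{proof}

Let $\Omega\in\g\otimes\g$ be the Casimir tensor. In a Chevalley basis, it is the sum of a Cartan term and of $\sum_\beta\frac12(\beta,\beta)\,\se_\beta\otimes\se_{-\beta}$, and it is defined over $\Z[1/6]$. By Lemma \ref{four} and bending, it acts by a diagram on $Y\otimes V$ for every word $Y$.

In type $E_n$ we use the following elements of $\Sigma$:
\begin{gather*}
\eps_1=\om_n,\qquad \eps_j=\om_{n+1-j}-\om_{n+2-j}\quad(2\le j\le n-3),\\
\eps_{n-2}=\om_2+\om_3-\om_4,\qquad\eps_{n-1}=\om_1+\om_2-\om_3,\qquad\eps_n=\om_2-\om_1.
\end{gather*}
The stabiliser of $\om_2$ in $W$ is the symmetric group on the $\eps_j$. We put $\gamma_j=\om_2-\eps_j$, so that $\gamma_n=\om_1$, $\gamma_{n-1}=\om_3-\om_1$ and $\gamma_{n-2}=\om_4-\om_3$. We write $\Lambda^jX\subseteq X^{\otimes j}$ for the image of the antisymmetriser. We write $\nu\leftrightarrow\nu'$ for the pair of edges $\nu\to\nu'$ and $\nu'\to\nu$. Realised edges are stable under $W$.

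\begin{definition}
The modules $X_i$ are chosen as follows.
\begin{enumerate}
\item $X_i=\Lambda^{n+1-i}V$, for $i\ge4$ in type $E_n$ and for $i\ge2$ in type $F_4$.
\item In type $E_6$, $X_1=V^*$. In the other types, $X_1$ is the image of the endomorphism $\pi_1=(1\pm P)(\Omega-\kappa)$ of $V\otimes V$. For $E_7$ and $E_8$, the sign is $+$ and $\kappa$ is the eigenvalue of $\Omega$ on the highest vector of $S^2V$. For $F_4$, the sign is $-$ and $\kappa$ is its eigenvalue on the highest vector of $\Lambda^2V$.
\item In type $E_n$, $X_2$ is the image of the endomorphism $\pi_2=\Omega-(\om_1,\varpi)$ of $X_1\otimes V$, and $X_3=\Lambda^2X_1$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{models}
Each $X_i$ is a model of $\om_i$. The edges $\om_{i+1}\leftrightarrow\om_i$ between consecutive exterior powers of $V$ are realised. So are $\varpi\leftrightarrow\om_1$ and, in type $E_n$, $\om_1\leftrightarrow\om_2$.
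\end{lemma}

\begin{proof}
The weight diagram of $V$ begins with the chain $\eps_1>\dots>\eps_{n-2}$ in type $E_n$, and with $\om_4>\om_3-\om_4>\om_2-\om_3$ in type $F_4$. So the exterior powers of $V$ are models. The edges between them are realised by antisymmetrisation and by bending the inclusion $\Lambda^{j+1}V\subset\Lambda^jV\otimes V$. In type $E_6$, the two trilinear forms realise $\varpi\leftrightarrow\om_1$.

Consider $X_1$ in the other types. In characteristic zero we have
\[
\begin{aligned}
F_4:&\quad\Lambda^2V=\nabla(\om_3)\oplus\nabla(\om_1),\\
E_7:&\quad S^2V=\nabla(2\om_7)\oplus\nabla(\om_1),\\
E_8:&\quad S^2V=\nabla(2\om_8)\oplus\nabla(\om_1)\oplus\nabla(0),
\end{aligned}
\]
and $\pi_1$ kills the first summand but not the second. The rank on a weight space cannot increase under reduction modulo $p$. Hence all weights of $X_1$ are at most $\om_1$, and $\dim X_1[\om_1]\le1$.

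Let $J$ be the set of nodes other than $1$. Then $y=\om_1-\varpi$ lies in $W_J\varpi$. By the description of faces, $(V\otimes V)[\om_1]$ has the basis $v_z\otimes v_{\om_1-z}$, $z\in W_J\varpi$. In characteristic zero, $\pi_1$ has rank one on this space. All its matrix entries are nonzero, because $N_J$ permutes the basis lines transitively. With integral basis vectors, the entry from $v_\varpi\otimes v_y$ to $v_{\varpi-\alpha_n}\otimes v_{y+\alpha_n}$ is a sum of at most two terms equal to $\pm1$ or $\pm\frac12$. It is therefore a unit of $\Z[1/6]$. So $X_1$ is a model, the map $\pi_1$ realises $\varpi\to\om_1$, and bending the inclusion $X_1\subset V\otimes V$ realises $\om_1\to\varpi$.

For $X_2$, the decompositions of $\nabla(\om_1)\otimes V$ in characteristic zero have the following highest weights, each occurring once:
\[
E_6:\ \om_1+\om_6,\,\om_2,\,0;\qquad E_7:\ \om_1+\om_7,\,\om_2,\,\om_7;\qquad E_8:\ \om_1+\om_8,\,\om_2,\,\om_7,\,\om_1,\,\om_8.
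\]
The trivial summand of $X_1$ for $E_8$ adds one more $\om_8$. The map $\pi_2$ kills the first summand, and the highest weights after $\om_2$ are less than $\om_2$. Since $X_2$ is the image of a map between words defined over $\Z[1/6]$, its weights over $k$ are at most $\om_2$, and $\dim X_2[\om_2]\le1$. As before, $(X_1\otimes V)[\om_2]$ has the basis $t_{\gamma_j}\otimes v_{\eps_j}$. The vector $\pi_2(t_{\om_1}\otimes v_{\eps_n})$ has the nonzero component $\sff_1t_{\om_1}\otimes\se_1v_{\eps_n}$. So $X_2$ is a model, and $\pi_2$ and the inclusion realise $\om_1\leftrightarrow\om_2$.

Finally, a weight $\om_1-\beta\neq\om_1$ of $X_1$ must have $\alpha_1$ in the support of $\beta$, or it would be longer than $\om_1$. The weight $\om_1-\alpha_1=s_1\om_1$ has multiplicity one. So $\Lambda^2X_1$ is a model of $2\om_1-\alpha_1=\om_3$, with $t_{\om_3}=t_{\gamma_n}\wedge t_{\gamma_{n-1}}$.
\end{proof}

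\begin{lemma}\label{reduce}
Every edge is $W$-conjugate to one of the following.
\begin{enumerate}
\item[(a)] $x^-+\rho\to x^++\rho$, with $x\in\Sigma\cup-\Sigma$ and $\rho$ dominant. This edge is realised as soon as $x^-\to x^+$ is.
\item[(b)] $\om_i+\rho\to\om_i-\alpha_i+\rho$, with $\alpha_i\in\Sigma$, $\rho$ dominant and $\rho_i=0$. This edge is realised.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu'=\nu+x$. We have $|\langle x,\beta^\vee\rangle|\le1$ for every root $\beta\ne\pm x$. So $\nu$ and $\nu'$ can lie strictly on opposite sides of a wall only if $x$ is a root, the wall is $x^\perp$ and $\langle\nu,x^\vee\rangle=-1$. Conjugate so that $2\nu+\nu'$ is dominant. Then $\nu$ is dominant. Either $\nu'$ is dominant too, which is case (a), or $x=-\alpha_i$ and $\nu_i=1$, which is case (b).

In both cases we may remove $\rho$, by tensoring with the identity of $X_\rho$. For (b), let $V$ act on $V$ through the trilinear form, and on its tensor powers by the Leibniz rule. For $E_8$ this is the action of $\g$. It preserves $X_i$, and $\sff_it_{\om_i}\neq0$. For $F_4$ we have $i=3$ or $4$, and the action preserves $V$ and $\Lambda^2V$. Up to nonzero scalars, $v_{-\alpha_4}$ sends $v_{\om_4}$ to $v_{\om_3-\om_4}$, and $v_{-\alpha_3}$ sends $v_{\om_4}\wedge v_{\om_3-\om_4}$ to $v_{\om_4}\wedge v_{\om_2-\om_3}$.
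\end{proof}

Edges with one end at $0$ are realised by the identity or by evaluation.

\begin{lemma}\label{small}
In type $E_n$, the edge $x^-\to x^+$ is realised if $x_i=0$ for all $i\ge4$.
\end{lemma}

\begin{proof}
Up to sign, $\Sigma$ consists of the $\eps_i$ and the $\om_2-\eps_i-\eps_j$, together with the $\gamma_i$ if $n=6$, and with the $\eps_i-\eps_j$ and $\om_2-\eps_i-\eps_j-\eps_l$ if $n=8$ (the indices are distinct). The hypothesis says that $x$ is fixed by the permutations of $\eps_1,\dots,\eps_{n-2}$. So $\pm x$ is one of
\[
\om_2-\om_1,\qquad\om_1+\om_2-\om_3,\qquad\om_3-\om_2,
\]
or is $\om_1$ or $\om_3-\om_1$ with $n=6$, or is $2\om_1-\om_3$ with $n=8$. The first case is in Lemma \ref{models}. The two extra cases for $n=6$ follow from $X_1=V^*$ and $X_3=\Lambda^2V^*$. For $\om_3\leftrightarrow2\om_1$ in type $E_8$, let $\g$ act on the second factor of $X_1\otimes X_1$. Then $\se_1$ sends $t_{\om_3}$ to a nonzero multiple of $t_{\om_1}\otimes t_{\om_1}$, and $\sff_1$ followed by antisymmetrisation does the converse.

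In the remaining composites, the maps are antisymmetrisations or realise edges of Lemma \ref{models}. The edges $\om_3\leftrightarrow\om_1+\om_2$ are realised by
\[
X_3\otimes V\subset X_1\otimes(X_1\otimes V)\to X_1\otimes X_2,\qquad
X_1\otimes(X_2\otimes V^*)\to X_1\otimes X_1\to X_3.
\]
Indeed, each has a single contribution, which uses an edge $\gamma_{n-1}\leftrightarrow\om_2$ and is nonzero. For $\om_3\leftrightarrow\om_2$, consider
\begin{gather*}
X_3\otimes V^*\subset X_1\otimes(X_1\otimes V^*)\to X_1\otimes V\to X_2,\\
X_2\otimes V\subset X_1\otimes(V\otimes V)\to X_1\otimes X_1\to X_3.
\end{gather*}
Here $\om_3-\om_2=\gamma_{n-1}-\eps_n=\gamma_n-\eps_{n-1}$, and the edges $\eps_n\leftrightarrow\gamma_{n-1}$ and $\eps_{n-1}\leftrightarrow\gamma_n$ are conjugate to $\varpi\leftrightarrow\om_1$. The space $(X_1\otimes X_1)[\om_3]$ is spanned by $t_{\gamma_n}\otimes t_{\gamma_{n-1}}$ and its flip. So each composite has two nonzero contributions, in which the first factor has weight $\gamma_n$ or $\gamma_{n-1}$. They are equal, by symmetry with $J=\{1\}$, and $p\neq2$.
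\end{proof}

The next lemma obtains an edge from the three other sides of a parallelogram. The only integer to be inverted is the number of vertices of a face of the weight polytope of $V$. Note that for $\nu\ne0$ dominant,
\begin{equation}\label{shorter}
|\nu-\varpi|\le|\nu|,\quad\text{with equality only for $G=E_6$ and $\nu=\om_1$.}
\end{equation}
Indeed, for $F_4,E_6,E_7,E_8$ the least value of $(\om_i,\varpi)$ is $1,\frac23,1,2$, whereas $\frac12|\varpi|^2$ is $\frac12,\frac23,\frac34,1$.

\begin{lemma}\label{square}
Let $\nu\to\nu'$ be an edge between nonzero dominant weights, and let $J=\{i:\nu_i=\nu'_i=0\}$. Suppose that the cardinality of $W_J\varpi$ is nonzero in $k$, and that the three edges
\[
\nu\to\nu-\varpi\to\nu'-\varpi\to\nu'
\]
are realised. Then $\nu\to\nu'$ is realised.
\end{lemma}

\begin{proof}
Put $x=\nu'-\nu$. Bending the first edge, we form the diagram
\[
X_\nu\otimes V_x\to X_{\nu-\varpi}\otimes V\otimes V_x\to X_{\nu'-\varpi}\otimes V\to X_{\nu'}.
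\]
Split the image of $t_\nu\otimes v_x$ under the first map according to the weight $z$ of the factor $V$. A component can contribute only if $\nu-z$ is a weight of $X_{\nu-\varpi}$ and $\nu'-z$ is a weight of $X_{\nu'-\varpi}$. This implies
\[
|\nu-z|\le|\nu-\varpi|\qquad\text{and}\qquad|\nu'-z|\le|\nu'-\varpi|.
\]
The weight $z=0$ occurs only for $F_4$ and $E_8$, where it is excluded by \eqref{shorter}. So $|z|=|\varpi|$, and the inequalities give $(z,\nu+\nu')\ge(\varpi,\nu+\nu')$. Thus $z$ lies in the face $W_J\varpi$. The contribution of $z=\varpi$ is nonzero by hypothesis, and all the contributions are equal by symmetry. Their sum is nonzero.
\end{proof}

\begin{lemma}\label{ball}
In type $F_4$, all edges are realised. In type $E_n$, all edges whose ends have length at most $|\om_3|$ are realised, and all edges are realised if $\om_4\leftrightarrow\om_2+\om_3$ are.
\end{lemma}

\begin{proof}
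We first treat the edges $\nu\leftrightarrow\nu-\varpi$, for $\nu\ne0$ dominant. Let $J=\{i:\nu_i=0\}$, and let $J_0$ be its connected component containing $n$, or the empty set if $n\notin J$. The lowest element $y$ of $W_J\varpi$ is as follows. In type $F_4$, it is $\om_4$, $\om_3-\om_4$, $\om_2-\om_3$ or $\om_1-\om_4$, according as $J_0$ has $0$, $1$, $2$ or $3$ elements. In type $E_n$, it is $\om_1-\om_n$ for $J_0=\{2,\dots,n\}$ and $\om_3-\om_2$ for $J_0=\{2,4,\dots,n\}$. Otherwise it is $\eps_j$, where $J_0$ has $j-1$ elements.

In each case $\nu-y^+$ is dominant. Our edges are conjugate to $\nu\leftrightarrow\nu-y$, so by Lemma \ref{reduce} it is enough to realise $y^-\leftrightarrow y^+$. Lemmas \ref{models} and \ref{small} do this for every $y$ except $\om_2+\om_3-\om_4$. That value requires $\nu-\om_2-\om_3$ to be dominant, and so does not occur if $|\nu|\le|\om_3|$.

We now prove each assertion by induction on $|\nu|^2+|\nu'|^2$. By Lemma \ref{reduce} we may assume that $\nu=x^-$ and $\nu'=x^+$, since removing a dominant summand does not increase lengths. We may assume that both are nonzero. Let $J=\{i:x_i=0\}$. In type $F_4$, the orbit $W_J\varpi$ has $1$, $2$, $3$ or $6$ elements. In type $E_n$, Lemma \ref{small} lets us assume that $J$ does not contain $\{4,\dots,n\}$, and then the orbit has at most $n-3$ elements. These numbers are nonzero in good characteristic. By \eqref{shorter} and induction, $\nu-\varpi\to\nu'-\varpi$ is realised. Lemma \ref{square} concludes the proof.
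\end{proof}

\begin{proof}[Proof of Proposition \ref{edges}]
It remains to realise $\om_4\leftrightarrow\om_2+\om_3$ in type $E_n$. Put $r=n-3$, $x=\eps_{n-2}$, $\gamma=\gamma_{n-2}$ and $J=\{5,\dots,n\}$. The group $W_J$ is the symmetric group on $\eps_1,\dots,\eps_r$, and it fixes $x,\gamma,\om_2,\om_3,\om_4$. Its order $r!$ is nonzero in $k$. Consider the path
\[
q_j=\eps_1+\dots+\eps_j-\gamma\qquad(1\le j\le r).
\]
It starts at $q_1\in-\Sigma$, so that $X_{q_1}=V^*$, and it ends at $q_r=\om_3$. The product $(\gamma,\eps_i)$ is independent of $i\le r$, and $(\eps_i,\eps_j)=|\varpi|^2-1>0$ for $i\ne j$. So $|q_j|^2$ is a convex function of $j$, and $|q_j|\le\max(|\varpi|,|\om_3|)=|\om_3|$. By Lemma \ref{ball}, the edges of the path are realised in both directions. So are $\eps_1\leftrightarrow\gamma$ and $\gamma\leftrightarrow\om_2$, by Lemma \ref{models}.

Bend the edge $\eps_1\to\gamma$, follow the path, and apply the edge $\gamma\to\om_2$. This gives a diagram
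\[
V^{\otimes r}\otimes V\to X_1\otimes(V^*\otimes V^{\otimes(r-1)})\otimes V\to X_1\otimes X_3\otimes V\to X_2\otimes X_3.
\]
Evaluate it on $v_{\eps_1}\otimes\dots\otimes v_{\eps_r}\otimes v_x$. The result is a multiple of $t_{\om_2}\otimes t_{\om_3}$, so only the weight $\gamma$ of $X_1$ contributes, and the result is nonzero. By symmetry, the value on $t_{\om_4}\otimes v_x$ is the sum of $r!$ equal nonzero terms. This realises $\om_4\to\om_2+\om_3$.

In the other direction, apply the edge $\om_2\to\gamma$, bend the edges of the reversed path, and apply the edge $\gamma\to\eps_1$:
\[
(X_2\otimes V^*)\otimes X_3\to X_1\otimes X_3\to(X_1\otimes V^*)\otimes V^{\otimes(r-1)}\to V^{\otimes r}.
\]
The image of $t_{\om_2}\otimes v_{-x}\otimes t_{\om_3}$ is fixed by $N_J$, and it has a nonzero component along $v_{\eps_1}\otimes\dots\otimes v_{\eps_r}$. Only the $r!$ permutations of this component survive the antisymmetrisation $V^{\otimes r}\to X_4$, and their images are equal by symmetry. This realises $\om_2+\om_3\to\om_4$.

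Finally, let $G=E_8$ and $p\ne7$. By the proof of Lemma \ref{models}, $t_{\om_1}$ has $14$ nonzero components $v_z\otimes v_{\om_1-z}$. They are permuted transitively by $N_{\{2,\dots,8\}}$, which fixes $t_{\pm\om_1}$. Each pairs nontrivially with the opposite component of $t_{-\om_1}$, and with no other. So $(t_{-\om_1},t_{\om_1})$ is a sum of $14$ equal nonzero terms, and is nonzero. In the same way, $(t_{-\om_2},t_{\om_2})$ is a sum of $8$ equal nonzero terms. The other models are exterior powers $\Lambda^j$ of $V$ or of $X_1$ with $j\le5$, for which there are $j!$ such terms.
\end{proof}

\end{document}
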